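\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cExt}{{\mathcal E}xt}
\newcommand{\MAb}{{\mathcal M}_A(\beta)}
\newcommand{\Ohat}{\cO_{\widehat{X|Y}}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Gevrey solutions for the hypergeometric system of a monomial
curve: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

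\begin{document}
\maketitle

\begin{abstract}
We give a short elementary computation of the irregularity complex of
the hypergeometric system of an affine monomial curve. A single linear
recurrence accounts for all parameters, all Gevrey orders and all
points of the singular hyperplane.
\end{abstract}

\section{Introduction}

We give a new proof of the theorem of M.C. Fern\'andez-Fern\'andez and
F.J. Castro-Jim\'enez \cite{FC08} on the irregularity, along the
hyperplane $Y=(x_n=0)$, of the hypergeometric system $\MAb$ of a row
matrix $A=(a_1\;\cdots\;a_n)$ with $0<a_1<\cdots<a_n$. The statement is
Theorem \ref{main} below. It is proved in \cite[Subsec.~3.3]{FC08} for
$a_1=1$, and in \cite[Subsec.~3.4]{FC08} for $a_1>1$ with finitely many
values of $\beta$ excluded. The later version \cite{FC11} covers every
$\beta$.

Those proofs begin with a separate study of plane curves (see also
\cite{FC2}). They reduce to that case by computing restrictions of
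$\cD$--modules and applying the Cauchy--Kovalevskaya theorem of
Y. Laurent and Z. Mebkhout \cite{LM2}. They also rely on the
microcharacteristic computations of \cite{CT}, on \cite{LM1}, and on
constructibility theorems \cite{Kashiwara}, \cite{Mebkhout}. A remark in
\cite[Subsec.~3.3]{FC08} asks for a more elementary argument. For
matrices with several rows, the dimension of the irregularity has since
been studied through characteristic cycles and the results of \cite{LM1}
(see \cite{F}, \cite{BF}, \cite{Tan}), but this concerns generic points
of $Y$. Our proof uses none of these results. Besides basic homological
algebra, it needs only Stirling's formula and the existence of Gr\"obner
bases in a commutative polynomial ring.

The idea is already visible for $A=(1\;\,b)$, $b>1$, at a point
$p=(\epsilon,0)$. A formal series $f$ killed by
$\partial_2-\partial_1^b$ is encoded by one sequence, because
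$(\partial_1^i\partial_2^jf)(p)=c_{i+bj}$ depends only on $i+bj$. The
series is Gevrey of order $s$ along $Y$ when $c_k$ grows at most like
$k!^{\min(1,s/b)}$, up to exponential factors. The Euler equation
$(x_1\partial_1+bx_2\partial_2-\beta)f=0$ becomes
$$(k-\beta)c_k+\epsilon\,c_{k+1}=0 .$$
Modulo convergent series only large values of $k$ matter. If
$\epsilon=0$ we find $c_k=0$. If $\epsilon\neq0$ we find the multiples
of $(-\epsilon)^{-k}\Gamma(k-\beta)$, which have the required growth
exactly when $s\geq b$. We will show that, for any $A$ as above and any
$p\in Y$, a recurrence of this kind computes all the cohomology of the
irregularity complex.

The plan is as follows. Section \ref{sec-irr} gives the definitions and
proves that Gevrey series form an injective module over the operators
with constant coefficients. Subsection \ref{sec-prelim} contains a lemma
on the Euler operator and a lemma on recurrences. In Subsection
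\ref{sec-curve} we prove the theorem. Subsection \ref{sec-sol} is a
complement, in which we recover an explicit basis of solutions and the
tables of dimensions of \cite{FC08}.

Each of our tools has a known origin. Proposition \ref{injective} is a
Gevrey version of a classical property of convergent series, and its
proof follows the method of Ch. Riquier \cite{Riquier}; see U. Oberst
and F. Pauer \cite{OP} for the convergent case treated with Gr\"obner
bases. Lemma \ref{euler} uses the Euler--Koszul complex (see \cite{GZK},
\cite{MMW}). K. Iwasaki \cite{Iwasaki} has used difference equations to
compute Gevrey extension groups of some confluent hypergeometric
systems, and Lemma \ref{recurrence} is an elementary index theorem in
the style of J.-P. Ramis \cite{Ramis}. All three statements are proved
below. Our contribution is to combine them through the description of
Taylor coefficients in Lemma \ref{sequences}.

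\section{Gevrey series and irregularity}\label{sec-irr}

Throughout, $X=\CC^n$ with $n\geq2$, $Y=(x_n=0)$, and
$p=(p_1,\ldots,p_{n-1},0)$ is a point of $Y$. We write $\cO$ and $\cD$
for the sheaves of holomorphic functions and of holomorphic linear
differential operators on $X$, and
$R=\CC[\partial_1,\ldots,\partial_n]$.

\subsection{The irregularity complex}

A germ at $p$ of the formal completion $\Ohat$ is a series
$\sum_{i\geq0}h_i(x_1,\ldots,x_{n-1})x_n^i$ whose coefficients are
holomorphic on a common neighborhood of $p$ in $Y$. For $1\leq s<\infty$
it belongs to $\Ohat(s)$, and is called Gevrey of order $s$, if
$\sum_i i!^{1-s}h_ix_n^i$ converges near $p$. The least such $s$ is its
Gevrey index. One sets $\Ohat(\infty)=\Ohat$ and
$\cQ_Y(s)=\Ohat(s)/\Ohat(1)$. We abbreviate
$$G_s=\Ohat(s)_p,\qquad Q_s=\cQ_Y(s)_p=G_s/G_1 .$$

\begin{definition}{\rm \cite{Mebkhout}}
The irregularity complex of order $s$ along $Y$ of a coherent
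$\cD$--module $\cM$ is
$\Irr_Y^{(s)}(\cM)=\RR{\mathcal H}om_{\cD}(\cM,\cQ_Y(s))$.
\end{definition}

Its cohomology sheaves $\cExt^i_\cD(\cM,\cQ_Y(s))$ are supported on $Y$.
By coherence, their stalks at $p$ are $\Ext^i_{\cD_p}(\cM_p,Q_s)$.

\subsection{Gevrey series and operators with constant coefficients}

For $f\in\CC[[x-p]]$, $\alpha\in\NN^n$ and a real number $\sigma\geq1$,
put
$$f_\alpha=(\partial^\alpha f)(p),\qquad
|\alpha|_\sigma=\alpha_1+\cdots+\alpha_{n-1}+\sigma\alpha_n,\qquad
|\alpha|=|\alpha|_1 .$$
By Stirling's formula, $\alpha!\,\alpha_n!^{\sigma-1}$ and
$\lfloor|\alpha|_\sigma\rfloor!$ agree up to factors at most exponential
in $|\alpha|$. Hence, by Cauchy's inequalities, $f\in G_s$ if and only
if there are $C\geq1$ and a non-decreasing function
$K:\NN\to\RR_{>0}$ with
\begin{equation}\label{growth}
|f_\alpha|\leq C^{|\alpha|}\,K(\alpha_n)\,\lfloor|\alpha|_\sigma\rfloor!
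\qquad\text{for all }\alpha\in\NN^n .
\end{equation}
Here, for $s<\infty$, we take $\sigma=s$ and require $K$ to be constant.
For $s=\infty$ there is no further condition on $K$, and $\sigma\geq1$
may be fixed arbitrarily.

\begin{proposition}\label{injective}
For $1\leq s\leq\infty$ the $R$--module $G_s$ is injective.
Consequently $G_s\simeq G_1\oplus Q_s$ as $R$--modules, and $Q_s$ is
injective too.
\end{proposition}

\begin{proof}
By Baer's criterion, it suffices to show that for every ideal
$J\subset R$ and every $R$--linear map $\varphi:J\to G_s$ there is
$f\in G_s$ with $Pf=\varphi(P)$ for all $P\in J$.

If $s<\infty$, order $\NN^n$ by $|\alpha|_s$. If $s=\infty$, order it by
$\alpha_n$ and then by $|\alpha|$. Break ties lexicographically. For the
resulting monomial order $\prec$, take a finite Gr\"obner basis of $J$,
$$P_j=\partial^{\gamma_j}-\sum_{\delta\prec\gamma_j}
q_{j\delta}\,\partial^\delta .$$
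The standard monomials, i.e.\ those divisible by no
$\partial^{\gamma_j}$, span a complement of $J$ in $R$. A formal series
$f$ amounts to a linear form $P\mapsto(Pf)(p)$ on $R$. We can therefore
define $f$ by
$$(Pf)(p)=\varphi(P)(p)\ \text{ for }P\in J,\qquad
f_\alpha=0\ \text{ for }\partial^\alpha\text{ standard}.$$
For $P\in J$ and all $\eta$ we get
$(Pf)_\eta=\varphi(\partial^\eta P)(p)=\varphi(P)_\eta$, so
$Pf=\varphi(P)$. It remains to check \eqref{growth}.

Only finitely many pairs $(\delta,\gamma_j)$ have $q_{j\delta}\neq0$.
Take $\sigma=s$ if $s<\infty$, and $\sigma$ large if $s=\infty$. Then
each pair satisfies $|\delta|_\sigma\leq|\gamma_j|_\sigma$, and in case
of equality $\delta$ is lexicographically smaller than $\gamma_j$. So,
for $\varepsilon>0$ small and then $L\geq1$ large, the linear form
$\ell(\alpha)=L(|\alpha|_\sigma+\sum_i\varepsilon^i\alpha_i)$ satisfies
$\ell(\delta)\leq\ell(\gamma_j)-1$ for each pair.

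Since $\varphi(P_j)\in G_s$, we can choose $C$ and $K$ as in
\eqref{growth} so that, with
$W(\alpha)=K(\alpha_n)\lfloor|\alpha|_\sigma\rfloor!$, we have
$$|\varphi(P_j)_\eta|\leq\tfrac12\,C^{\ell(\eta)}W(\eta)
\quad\text{and}\quad\sum_\delta|q_{j\delta}|\leq\tfrac12\,C
\qquad\text{for all }j,\eta .$$
Both $W(\eta)$ and $W(\eta+\delta)$ are at most $W(\eta+\gamma_j)$,
because $K$ is constant if $s<\infty$, and $\delta_n\leq(\gamma_j)_n$ if
$s=\infty$.

We prove $|f_\alpha|\leq C^{\ell(\alpha)}W(\alpha)$ by induction on
$\lfloor\ell(\alpha)\rfloor$. This is clear if $\partial^\alpha$ is
standard. Otherwise $\alpha=\eta+\gamma_j$ for some $j$ and
$\eta\in\NN^n$, and
$$|f_\alpha|=\Big|\varphi(P_j)_\eta+\sum_\delta
q_{j\delta}f_{\eta+\delta}\Big|
\leq\Big(\tfrac12\,C^{\ell(\eta)}+\tfrac12\,C\cdot
C^{\ell(\alpha)-1}\Big)W(\alpha)\leq C^{\ell(\alpha)}W(\alpha).$$
As $\ell$ is linear, this gives \eqref{growth} with a larger $C$. The
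last assertion holds because the injective submodule $G_1$ is a direct
summand of $G_s$.
\end{proof}

\section{Irregularity of the hypergeometric system}

Let $A=(a_1\;\cdots\;a_n)$ be an integer row matrix with
$0<a_1<\cdots<a_n$ and $\gcd(a_1,\ldots,a_n)=1$. The semigroup $\NN A$
then contains all large integers. We put
$$a=a_{n-1},\qquad b=a_n,\qquad Z=(x_{n-1}=0).$$
The toric ideal $I\subset R$ is spanned by the binomials
$\partial^\alpha-\partial^{\alpha'}$ with $A\alpha=A\alpha'$, and the
Euler operator is $E=\sum_ia_ix_i\partial_i$. For $\beta\in\CC$ the
hypergeometric system \cite{GZK} is $\MAb=\cD/(\cD I+\cD(E-\beta))$.
If $F$ is an $R$--module, $F^I$ denotes the set of its elements killed
by $I$.

\subsection{Preliminary results: the Euler operator and recurrences}
\label{sec-prelim}

We will use the identity
\begin{equation}\label{commute}
\partial^\alpha(E-\beta)=(A\alpha-\beta)\,\partial^\alpha
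+\sum_ia_ix_i\,\partial_i\partial^\alpha .
\end{equation}

\begin{lemma}\label{euler}
Let $F$ be a $\cD_p$--module which is injective over $R$. Then
$\Ext^i_{\cD_p}(\MAb_p,F)$ is the kernel of $E-\beta:F^I\to F^I$ for
$i=0$, its cokernel for $i=1$, and zero for $i\geq2$.
\end{lemma}

\begin{proof}
Let $N=\cD_p/\cD_pI$. Since $\cD_p=\cO_p\otimes_\CC R$ is a free right
$R$--module, $\Ext^i_{\cD_p}(N,F)=\Ext^i_R(R/I,F)$. This is $F^I$ for
$i=0$ and zero for $i>0$.

We have $N=\bigoplus_{k\in\NN A}\cO_p\,e_k$, where $e_k$ is the class of
any $\partial^\alpha$ with $A\alpha=k$. By \eqref{commute}, right
multiplication by $E-\beta$ induces the $\cD_p$--linear endomorphism
$$he_k\longmapsto(k-\beta)he_k+\sum_ia_ix_ih\,e_{k+a_i}
\qquad(h\in\cO_p)$$
of $N$. It is injective, since an element with highest term $he_k$ is
sent to one with highest term $bx_nh\,e_{k+b}$. Thus we have an exact
sequence $0\to N\to N\to\MAb_p\to0$, and its long exact sequence of
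$\Ext$ groups gives the result.
\end{proof}

From now on, a {\em tail} is a complex sequence $(c_k)$ defined for all
large integers $k$, two of them being identified if they eventually
agree. For $\mu>0$ let $V_\mu$ be the space of tails such that
$|c_k|\leq C^kk!^\mu$ for some $C$ and all large $k$.

\begin{lemma}\label{recurrence}
Let $d\in\NN$ and $t_1,\ldots,t_d\in\CC$, with $t_d\neq0$ if $d>0$.
Consider the operator on tails
$$(Tc)_k=(k-\beta)c_k+\sum_{j=1}^dt_jc_{k+j},$$
which preserves each $V_\mu$.
\begin{enumerate}
\item If $\mu d<1$, then $T$ is bijective on $V_\mu$.
\item If $\mu d=1$, then every tail $c$ with $Tc\in V_\mu$ lies in
$V_\mu$, and $T:V_\mu\to V_\mu$ is surjective with kernel of
dimension $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g\in V_\mu$. For $C>0$ and $k>|\beta|$, substitute
$c_k=C^kk!^\mu u_k$ and $g_k=(k-\beta)C^kk!^\mu v_k$. The equation
$Tc=g$ becomes
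\begin{equation}\label{normalized}
u_k+\sum_{j=1}^dr_j(k)\,u_{k+j}=v_k,\qquad
r_j(k)=t_jC^j\,\frac{\big((k+1)\cdots(k+j)\big)^\mu}{k-\beta}.
\end{equation}
For $C$ large we have $|v_k|\leq1$ eventually. Also, $c\in V_\mu$ if and
only if $u$ is bounded for $C$ large.

{\it 1.} Whatever $C$ is, every $r_j(k)$ tends to $0$. On bounded
sequences indexed by $k\geq k_0$, with $k_0$ large, the left side of
\eqref{normalized} is therefore the identity plus an operator of norm at
most $1/2$, and so it is invertible. Choosing $C$ with $v$ bounded shows
that $T$ is surjective. Choosing $C$ with $u$ bounded, for $g=0$, shows
that $T$ is injective.

{\it 2.} For $k>|\beta|$ the equation $(Tc)_k=g_k$ can be solved both
for $c_{k+d}$ and for $c_k$. Hence the tails $c$ with $Tc=g$ form an
affine space of dimension $d$, and we only have to see that they lie in
$V_\mu$. Now $r_j(k)\to0$ for $j<d$, while $r_d(k)\to t_dC^d$. Take $C$
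large, so that also $|t_d|C^d>3$. For large $k$, \eqref{normalized}
gives
$$3|u_{k+d}|\leq1+2\max(|u_k|,\ldots,|u_{k+d-1}|).$$
So $\max(1,|u_k|,\ldots,|u_{k+d-1}|)$ is eventually non-increasing, and
$u$ is bounded.
\end{proof}

\subsection{The irregularity complex of a monomial curve}
\label{sec-curve}

The statement to be proved is the following.

\begin{theorem}[\cite{FC08}, \cite{FC11}]\label{main}
Let $A=(a_1\;\cdots\;a_n)$ be an integer row matrix with
$0<a_1<\cdots<a_n$ and $\gcd(a_1,\ldots,a_n)=1$. For all $\beta\in\CC$
and $1\leq s\leq\infty$:
\begin{enumerate}
\item[i)] $\cExt^0_\cD(\MAb,\cQ_Y(s))=0$ if $s<a_n/a_{n-1}$.
\item[ii)] $\cExt^0_\cD(\MAb,\cQ_Y(s))_p=0$ if $p\in Y\cap Z$.
\item[iii)] $\dim_\CC\cExt^0_\cD(\MAb,\cQ_Y(s))_p=a_{n-1}$ if
$s\geq a_n/a_{n-1}$ and $p\in Y\setminus Z$.
\item[iv)] $\cExt^i_\cD(\MAb,\cQ_Y(s))=0$ for $i\geq1$.
\end{enumerate}
\end{theorem}

Besides Proposition \ref{injective} and the two lemmas above, we need to
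translate series into sequences. A series $f\in\CC[[x-p]]$ is killed by
$I$ exactly when $f_\alpha$ depends only on $A\alpha$. Such series thus
correspond bijectively to sequences $(c_k)_{k\in\NN A}$, through
$f_\alpha=c_{A\alpha}$. By \eqref{commute}, $E-\beta$ corresponds to the
operator
\begin{equation}\label{T}
(Tc)_k=(k-\beta)c_k+\sum_{i=1}^{n-1}a_ip_i\,c_{k+a_i}.
\end{equation}

\begin{lemma}\label{sequences}
Let $1\leq s\leq\infty$ and $\mu=\min(1/a,\,s/b)$. A series $f$ killed
by $I$ belongs to $G_s$ if and only if the tail of $(c_k)$ belongs to
$V_\mu$.
\end{lemma}

\begin{proof}
We use \eqref{growth}, with $\sigma=b/a$ when $s=\infty$, so that
$\mu=\min(1/a,\sigma/b)$ in all cases. By Stirling's formula, for fixed
$B\geq0$ the numbers $\lfloor\mu k+B\rfloor!$ and $k!^\mu$ agree up to
factors at most exponential in $k$.

If $A\alpha=k$, then $\mu k\leq|\alpha|_\sigma$ and $k\leq b|\alpha|$.
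So $c\in V_\mu$ implies \eqref{growth}.

Conversely, assume \eqref{growth}. Let $j=n-1$ if $\mu=1/a$, and $j=n$
otherwise. The linear form $|\alpha|_\sigma-\mu A\alpha$ then does not
involve $\alpha_j$. Each $k\in\NN A$ can be written as $A\alpha$ with
$\alpha_i<a_j$ for all $i\neq j$, since $a_j$ summands equal to $a_i$
can be traded for $a_i$ summands equal to $a_j$. For this $\alpha$ we
have $|\alpha|\leq k$ and $|\alpha|_\sigma\leq\mu k+B$, with $B$
independent of $k$. Moreover $K(\alpha_n)\leq K(a)$, because either $K$
is constant or $j=n-1$. Hence
$|c_k|=|f_\alpha|\leq C^kK(a)\lfloor\mu k+B\rfloor!$, and $c\in V_\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $p\in Y$ and let $\mu=\min(1/a,s/b)$. Proposition \ref{injective},
and Lemma \ref{sequences} applied to $s$ and to $1$, give
$$Q_s^I=G_s^I/G_1^I\simeq V_\mu/V_{1/b}.$$
By Lemma \ref{euler}, the stalks of $\cExt^0$ and $\cExt^1$ at $p$ are
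the kernel and cokernel of the operator \eqref{T} on this quotient, and
the higher stalks vanish.

Apply Lemma \ref{recurrence}, where $d$ is the largest $a_i$ with
$p_i\neq0$, and $d=0$ if $p=0$. Since $d\leq a<b$, the operator $T$ is
bijective on $V_{1/b}$. By the snake lemma it has the same kernel and
cokernel on $V_\mu/V_{1/b}$ as on $V_\mu$. Finally $\mu d\leq1$, with
equality exactly when $\mu=1/a$ and $d=a$, that is, when $s\geq b/a$ and
$p\notin Z$. In that case $T$ is surjective on $V_\mu$ with kernel of
dimension $a$. In every other case it is bijective.
\end{proof}

\subsection{Gevrey solutions and $\Gamma$--series}\label{sec-sol}

The same recurrence describes the solutions with values in $\Ohat(s)$.

\begin{corollary}\label{gevrey}
Let $h^i=\dim_\CC\cExt^i_\cD(\MAb,\Ohat(s))_p$, where $p\in Y$ and
$1\leq s\leq\infty$. Then $h^i=0$ for $i\geq2$. If $s\geq b/a$ and
$p\notin Z$, then $(h^0,h^1)=(a,0)$. Otherwise $(h^0,h^1)$ is $(1,1)$
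for $\beta\in\NN A$ and $(0,0)$ for $\beta\notin\NN A$.
\end{corollary}

\begin{proof}
By Proposition \ref{injective} and Lemma \ref{euler}, we need the kernel
and cokernel of $T$ on $G_s^I$.

If $s\geq b/a$ and $p\notin Z$, the equations $(Tc)_k=g_k$,
$k\in\NN A$, express $c_{k+a}$ by means of earlier terms. They leave
free the $c_k$ with $k\in\NN A\setminus(a+\NN A)$, and there is one such
$k$ in each class modulo $a$. All these solutions have the required
growth by part 2 of Lemma \ref{recurrence}.

Otherwise $T$ is bijective on $V_\mu$, so we may replace $G_s^I$ by its
subspace of finitely supported sequences. There $T$ is triangular with
the distinct diagonal entries $k-\beta$, $k\in\NN A$. It is therefore
diagonalizable with these simple eigenvalues.
\end{proof}

Now let $p\in Y\setminus Z$ and fix a branch of $\log(-x_{n-1})$ near
$p$. For a function $\lambda:\ZZ/a\ZZ\to\CC$ and $k\in\NN$ put
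$$\Phi^\lambda_k=\sum_m\lambda(Am+k)\,
\Gamma\Big(\frac{Am+k-\beta}{a}\Big)\,
(-x_{n-1})^{\frac{\beta-k-Am}{a}}\,\frac{x^m}{m!},$$
where $m$ runs over the elements of $\NN^n$ with $m_{n-1}=0$ and
$Am+k>\re\beta$.

\begin{corollary}\label{basis}
For $p\in Y\setminus Z$, $s\geq b/a$ and any $\beta\in\CC$, sending
$\lambda$ to the class of $\Phi_0^\lambda$ is an isomorphism from
$\CC^{\ZZ/a\ZZ}$ onto $\cExt^0_\cD(\MAb,\cQ_Y(s))_p$. If $\lambda\neq0$,
the Gevrey index of $\Phi_0^\lambda$ is $b/a$.
\end{corollary}

\begin{proof}
For fixed $k$ and $m_n$, Stirling's formula bounds the Gamma factor by
$C^{|m|+1}\prod_{i\leq n-2}m_i!^{a_i/a}$. Since $a_i<a$ for
$i\leq n-2$, the coefficient of $x_n^{m_n}$ is holomorphic wherever the
chosen logarithm is. So $\Phi_k^\lambda\in G_\infty$.

Termwise differentiation gives $(E-\beta+k)\Phi_k^\lambda=0$. It also
shows that $\partial_i\Phi_k^\lambda$ and $\Phi_{k+a_i}^\lambda$ differ
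by finitely many terms, and are equal if $k>\re\beta$. Thus
$\partial^\alpha\Phi_0^\lambda\equiv\Phi_{A\alpha}^\lambda$ modulo
$G_1$, and the class of $\Phi_0^\lambda$ is a solution in $Q_\infty$.

Suppose this class is zero, and choose $r\in\NN$ with $k=rb>\re\beta$.
Then $\Phi_k^\lambda=\partial_n^r\Phi_0^\lambda$ is a convergent
solution of $\cM_A(\beta-k)$. As $\beta-k\notin\NN A$, it vanishes by
Corollary \ref{gevrey}. Since $Am$ takes every value modulo $a$, we get
$\lambda=0$.

By Theorem \ref{main}, for $s\geq b/a$ the solution spaces in
$Q_s\subset Q_\infty$ both have dimension $a$. So they coincide, and our
injective map is onto them. The assertion on the index follows from part
i) of the theorem.
\end{proof}

\begin{remark}
These are $\Gamma$--series of the kind introduced in \cite{GZK}. Let
$a_1=1$ and $n\geq3$, and let $\lambda$ be the characteristic function
of the class of $j$, $0\leq j<a$. Up to a nonzero factor and finitely
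many terms, $\Phi_0^\lambda$ is then the series $\phi_{v^j}$ of
\cite{FC08}, or its substitute $\phi_{\widetilde{v^j}}$ when
$\phi_{v^j}$ is a polynomial. Integral representations of such series
are given in \cite{CG}.
\end{remark}

The table below collects the pairs $(\dim\cExt^0,\dim\cExt^1)$ at a
point $p\in Y$.

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Values in & $s\geq b/a$ and $p\notin Z$ & otherwise, $\beta\in\NN A$ &
otherwise, $\beta\notin\NN A$\\ \hline
$\Ohat(s)$ & $(a,0)$ & $(1,1)$ & $(0,0)$\\ \hline
$\cQ_Y(s)$ & $(a,0)$ & $(0,0)$ & $(0,0)$\\ \hline
\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{BF} C. Berkesch and M.C. Fern\'andez-Fern\'andez,
{\em Characteristic cycles and Gevrey series solutions of
$A$-hypergeometric systems}, arXiv:1902.04339.

\bibitem{CG} F.J. Castro-Jim\'enez and M. Granger, {\em Gevrey
expansions of hypergeometric integrals I}, arXiv:1212.1410.

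\bibitem{CT} F.J. Castro-Jim\'enez and N. Takayama, {\em Slopes of a
hypergeometric system associated to a monomial curve},
arXiv:math/0107046.

\bibitem{F} M.C. Fern\'andez-Fern\'andez, {\em Irregular hypergeometric
$\cD$-modules}, Adv. Math. 224 (2010); arXiv:0906.3478.

\bibitem{FC08} M.C. Fern\'andez-Fern\'andez and F.J. Castro-Jim\'enez,
{\em Gevrey solutions for irregular hypergeometric systems I},
arXiv:0804.0809.

\bibitem{FC2} M.C. Fern\'andez-Fern\'andez and F.J. Castro-Jim\'enez,
{\em Gevrey solutions of irregular hypergeometric systems in two
variables}, arXiv:0811.3390.

\bibitem{FC11} M.C. Fern\'andez-Fern\'andez and F.J. Castro-Jim\'enez,
{\em Gevrey solutions of the irregular hypergeometric system associated
with an affine monomial curve}, Trans. Amer. Math. Soc. 363 (2011);
arXiv:0811.3392.

\bibitem{GZK} I.M. Gel'fand, A.V. Zelevinsky and M.M. Kapranov,
{\em Hypergeometric functions and toral manifolds}, Funct. Anal. Appl.
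23 (1989), 94--106.

\bibitem{Iwasaki} K. Iwasaki, {\em Cohomology groups for recurrence
relations and contiguity relations of hypergeometric systems}, J. Math.
Soc. Japan 55 (2003), 289--321.

\bibitem{Kashiwara} M. Kashiwara, {\em On the maximally overdetermined
system of linear differential equations I}, Publ. RIMS 10 (1975),
563--579.

\bibitem{LM1} Y. Laurent and Z. Mebkhout, {\em Pentes alg\'ebriques et
pentes analytiques d'un $\cD$-module}, Ann. Sci. \'Ecole Norm. Sup. 32
(1999), 39--69.

\bibitem{LM2} Y. Laurent and Z. Mebkhout, {\em Image inverse d'un
$\cD$-module et polygone de Newton}, Compositio Math. 131 (2002),
97--119.

\bibitem{MMW} L.F. Matusevich, E. Miller and U. Walther,
{\em Homological methods for hypergeometric families}, J. Amer. Math.
Soc. 18 (2005), 919--941.

\bibitem{Mebkhout} Z. Mebkhout, {\em Le th\'eor\`eme de positivit\'e de
l'irr\'egularit\'e pour les $\cD_X$-modules}, The Grothendieck
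Festschrift III, Birkh\"auser, 1990, 83--132.

\bibitem{OP} U. Oberst and F. Pauer, {\em The constructive solution of
linear systems of partial difference and differential equations with
constant coefficients}, Multidimens. Systems Signal Process. 12 (2001),
253--308.

\bibitem{Ramis} J.-P. Ramis, {\em Th\'eor\`emes d'indices Gevrey pour
les \'equations diff\'erentielles ordinaires}, Mem. Amer. Math. Soc. 48
(1984), no.~296.

\bibitem{Riquier} Ch. Riquier, {\em Les syst\`emes d'\'equations aux
d\'eriv\'ees partielles}, Gauthier-Villars, Paris, 1910.

\bibitem{Tan} S. Tan, {\em Characteristic cycles and Gevrey irregularity
in hypergeometric families}, arXiv:2610.12330.

\end{thebibliography}
\end{document}
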